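# Wilson's algorithm and Poisson ensembles of loops in dimension one: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu showed that Wilson's algorithm for a transient one-dimensional diffusion produces two interwoven determinantal point processes and an independent Poisson ensemble of loops. We give a short proof. The point processes are the jumps of an explicit two-state Markov process, which the algorithm uncovers one interval at a time. The loops are identified by differentiating a product of Green's functions. The same tools give the law of the occupation field, the sampling of loops from perturbed diffusions, and the monotone couplings in the killing measure.

# Chapter 1. Introduction

## 1.1. Loops and loop-erasure: history

Wilson [W] samples a random spanning tree of a finite network by successive loop-erased walks. Le Jan [LJ] showed that the erased loops form a Poisson ensemble of the kind introduced by Lawler and Werner [LW], independent of the tree. He suggested that the algorithm should make sense for diffusions on the line, and produce there the determinantal processes with independent spacings studied by Macchi [M] and Soshnikov [S].

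Lupu carried this out in [L]. Later work, such as [AHS], uses his results on loops. We know of no other proof of his theorem on Wilson's algorithm.

## 1.2. Loops and loop-erasure: present work

In [L], the point processes are reached through the law of the first $n$ steps of the algorithm. This law is written as a determinant and shown to be symmetric in the starting points. Several estimates control the limit, and three separate computations then give the two kernels and the joint law. This is done for Brownian motion, and the general case is stated without proof.

We start from the answer, whose product form is suggested by [L, Proposition 6.11 and Section 7.1]. We build a random field of signs with that form, and check that revealing one of its branches is one step of the algorithm. This is the continuous version of the spatial Markov property of spanning trees. No $n$-step formula or limit estimate is needed, and all diffusions are treated at once.

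For the loops, [L] uses weak continuity of bridges, covariance under time change and Vervaat's transformation. We replace these by the Leibniz rule and a one-dimensional form of Hadamard's variational formula. Describing loop measures by cyclic products of Green's functions, and varying them with the generator, goes back to [LJ] and [LJR]. The Wronskian identity behind our formula was used by Fitzsimmons [F] to study excursions above the minimum.

No result of [L] is assumed. Where we reuse one of its arguments, we say so.

## 1.3. Results and layout

Let $I$ be an open interval, $m$ and $w$ positive continuous functions on $I$, and $\kappa$ a non-negative Radon measure. Let $X$ be the diffusion with generator
$$L=\frac1m\frac d{dx}\Big(\frac1w\frac d{dx}\Big)-\kappa,$$
killed at the ends of $I$, with lifetime $\zeta$. Put
$$m(dx)=m(x)dx,\qquad s(dx)=w(x)dx,\qquad k(dx)=m(x)\kappa(dx).$$
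Let $p_t$ be the transition densities with respect to $m$, and $\mathbb P^t_{x,y}$ the bridge laws. The measure on loops is
$$\mu^*=\pi_*\int_0^\infty\frac{dt}t\int_I\mathbb P^t_{x,x}\,p_t(x,x)\,m(dx),$$
where $\pi$ forgets the starting point of a loop.

Suppose $X$ is transient. Then $X_{\zeta-}$ exists in $\bar I=[\inf I,\sup I]$. The Green's function is $G(x,y)=u(x\wedge y)v(x\vee y)$, with $u$ non-decreasing and $v$ non-increasing. Using right derivatives, put
$$\hat u=u'/w,\qquad \hat v=-v'/w.$$

**The algorithm.** Fix a dense sequence $(x_n)$ in $I$, and let $K_0=\emptyset$. If $x_n\in K_{n-1}$, put $e_n=x_n$. Otherwise, run an independent copy of $X$ from $x_n$ until it dies or hits $K_{n-1}$, and let $e_n\in\bar I$ be its terminal point. Put $K_n=K_{n-1}\cup[x_n,e_n]$. The *roots* and the *cuts* are
$$\mathcal Y=\{e_n: e_n\notin K_{n-1}\},\qquad \mathcal Z=I\setminus\bigcup_nK_n.$$

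**The erased loops.** A path from $x$ to $y$ is sliced as follows. Divide its total local time at $x$ by an independent Poisson–Dirichlet partition $PD(0,1)$. This divides the path, up to its last visit to $x$, into loops. From the remaining path, take the excursions above the future infimum if $y>x$, and those below the future supremum if $y<x$.

The memoir [L] does not label one statement as its main theorem. We take the one on which its Chapters 3, 5 and 6 converge, in its general form [L, Propositions 6.1, 6.7, 6.8, 6.10, 6.11 and 6.13].

**Theorem 1.1 (Lupu).** *Let $X$ be transient.*

*(i) The erased loops form a Poisson ensemble of intensity $\mu^*$, independent of $(\mathcal Y,\mathcal Z)$.*

*(ii) The law of $(\mathcal Y,\mathcal Z)$ does not depend on $(x_n)$. Almost surely, both sets are locally finite in $I$, and $\mathcal Z$ consists of exactly one point strictly between each two consecutive roots. Almost surely, an end of $I$ is a root if and only if $X_{\zeta-}$ equals it with positive probability.*

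*(iii) $\mathcal Y\cap I$ is determinantal with kernel $G$ relative to $k$. The set $\mathcal Z$ is determinantal with kernel $\hat u(z\wedge z')\hat v(z\vee z')$ relative to $s$.*

*(iv) The strings $y_0<z_1<y_1<\dots<z_n<y_n$ of consecutive roots and cuts in $I$ have intensity*
$$G(y_0,y_n)\,k(dy_0)s(dz_1)k(dy_1)\cdots s(dz_n)k(dy_n).$$
*Given $\mathcal Y$, the cuts are independent, each with law proportional to $s$ between its neighbouring roots. Given $\mathcal Z$, the roots in $I$ are independent, each with law proportional to $k$ on its component of $I\setminus\mathcal Z$.*

For Brownian motion, $w=2$, and the second kernel is $-\frac12u'(z\wedge z')v'(z\vee z')$ relative to $dz$. This minus sign is missing from the general formula printed in [L, Proposition 6.13].

Chapter 2 collects classical facts. Chapter 3 treats the loops erased from one path. Chapter 4 constructs the field of signs and completes the proof of Theorem 1.1. Parts (ii)–(iv) do not use Chapter 3.

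Chapter 5 is not needed for the theorem. It derives the other principal results of [L]: occupation fields, gluing of loops and monotone couplings. We do not revisit the side results on conditioned bridges, creation of mass, clusters or Dynkin's isomorphism.

## 1.4. A list of notations

- $[x,y]$: the closed segment with ends $x$ and $y$, in either order.
- $T$: the duration of a path $\gamma$.
- $T_a$: the hitting time of $a$.
- $\ell^x_t$, $\tau^x_l$: the local time at $x$ relative to $m$, and its inverse.
- $S$: a primitive of $w$.
- $\eta^{>a}$, $\eta^{<a}$: the measures on excursions above and below $a$ that return to $a$.

# Chapter 2. Preliminaries on diffusions

## 2.1. Classical facts

We use the following facts; see [IM, Chapters 4 and 5], [RY, Chapters VI and XII] and [K, Chapter 9].

**(F1)** $S(X)/2$ is a time-changed Brownian motion, whose local time at $S(y)/2$ is $\ell^y$. It is killed when $X$ leaves $I$, or when $\int\ell^y_t\,k(dy)$ exceeds an independent exponential variable of mean 1. Killing $X$ on leaving a subinterval $J$ restricts $p_t(x,y)\mathbb P^t_{x,y}$ to paths in $J$. It therefore restricts $\mu^*$ to loops in $J$.

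**(F2)** For $\lambda>0$, and for $\lambda=0$ in the transient case,
$$G_\lambda(x,y):=\mathbb E_x\int_0^\zeta e^{-\lambda t}d\ell^y_t=u_\lambda(x\wedge y)v_\lambda(x\vee y),\qquad \mathbb E_x[e^{-\lambda T_a};T_a<\zeta]=\frac{G_\lambda(x,a)}{G_\lambda(a,a)}.$$
Here $u_\lambda,v_\lambda$ are positive solutions of $Lf=\lambda f$, and $d(u_\lambda/v_\lambda)=v_\lambda^{-2}ds$. For $\lambda=0$ this reads
$$du=\hat u\,ds,\quad d\hat u=u\,dk,\quad dv=-\hat v\,ds,\quad d\hat v=-v\,dk,\quad \hat uv+u\hat v=1.\tag{2.1}$$
By the strong Markov property, $X$ killed at $a$ has Green's function
$$G_\lambda(x,y)-G_\lambda(x,a)G_\lambda(a,y)/G_\lambda(a,a).\tag{2.2}$$
This increases to $G_\lambda(x,y)$ as $a$ tends to an end of $I$. So $u_\lambda/v_\lambda$ increases from $0$ to $\infty$.

**(F3)** The excursions from $a$, indexed by $\ell^a$, form a Poisson process. It is stopped when $X$ dies or leaves $a$ for good, which happens at an exponential local time of mean $G(a,a)$. The excursion measure is Markov for the semigroup of $X$ killed at $a$. Its entrance law has Laplace transform $G_\lambda(a,x)\,m(dx)/G_\lambda(a,a)$.

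**(F4)** An exponential variable of mean $g$, divided by an independent $PD(0,1)$ partition, gives a Poisson process of intensity $e^{-l/g}dl/l$.

## 2.2. Two consequences

Both lemmas are classical. For the second, see also [F].

**Lemma 2.1.** *If $X$ is transient and $x,y\in I$, then*
$$\mathbb P_x(X_{\zeta-}\le y)=\hat u(y)v(x)\quad(y<x),\qquad \mathbb P_x(X_{\zeta-}>y)=u(x)\hat v(y)\quad(y\ge x).$$

*Proof.* Freeze $X$ at $X_{\zeta-}$. For $y<y'$, let $f(x)=\int_y^{y'}1_{x>z}\,s(dz)$. By Tanaka's formula, $f(X_t)-\ell^y_t+\ell^{y'}_t$ is a local martingale. It is dominated by an integrable variable, so
$$\int_y^{y'}\big(\mathbb P_x(X_{\zeta-}>z)-1_{x>z}\big)s(dz)=G(x,y)-G(x,y').$$
Take the right derivative at $y'=y$. ∎

**Lemma 2.2.** *Almost surely, $k$ does not kill $X$ while it is at its running minimum. For $x<z$, under $\mathbb P_z(\,\cdot\mid T_x<\zeta)$, the excursions above the running minimum before $T_x$ form a Poisson process of intensity $\int_x^z\eta^{>a}s(da)$.*

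*Proof.* For fixed $y$, almost surely $T_y$ is the only time at which $X$ and its running minimum both equal $y$. The measure $d\ell^y$ does not charge this time. Integrating against $k(dy)$ proves the first claim.

By Lévy's theorem, the excursions of Brownian motion above its running minimum are Poisson. Their intensity is $2\,db$ times Itô's measure of excursions above $b$. Apply the operations of (F1) to each excursion, with $b=S(a)/2$, and mark those in which $X$ would die. The unmarked ones have intensity $\eta^{>a}s(da)$ and are independent of the marked ones. The event $T_x<\zeta$ says that no excursion with level in $(x,z)$ is marked. ∎

# Chapter 3. Measure on loops and decomposition of paths

In this chapter we compare measures on paths through their moments. We obtain two decompositions of $\mu^*$, one for each kind of erased loop.

## 3.1. Moments

Let $\nu$ be a measure on continuous paths of finite positive duration. For $n\ge1$ and $\lambda_i>0$, its *moments* are the measures
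$$\int\nu(d\gamma)\int_{0<t_1<\dots<t_n<T}\ \prod_{i=0}^ne^{-\lambda_i(t_{i+1}-t_i)}\prod_{i=1}^n1_{\gamma(t_i)\in dx_i}\,dt_i,$$
where $t_0=0$ and $t_{n+1}=T$. We say that $\nu$ has *kernels* $(h,g,h')$ if their densities with respect to $m^{\otimes n}$ are
$$h_{\lambda_0}(x_1)\,g_{\lambda_1}(x_1,x_2)\cdots g_{\lambda_{n-1}}(x_{n-1},x_n)\,h'_{\lambda_n}(x_n).$$

The *cyclic moments* of a measure on unrooted loops are defined in the same way, with three changes. We extend $\gamma$ periodically, integrate over $0\le t_1<T$ and $t_1<\dots<t_n<t_{n+1}:=t_1+T$, and omit the factor $i=0$.

**Lemma 3.1.** *Locally finite moments determine a measure on paths. Locally finite cyclic moments determine a measure on unrooted loops.*

*Proof.* By uniqueness of Laplace transforms, the moments give the joint distribution of the positions $\gamma(t_i)$ and the durations $t_{i+1}-t_i$ under $\nu(d\gamma)dt_1\cdots dt_n$.

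For continuous $f\ge0$ with compact support, consider the finite measure $e^{-T}f(\gamma(t))\,\nu(d\gamma)dt$ on paths or loops with a marked time $t$. Under it, we know the joint law of $T$, of any number of further independent uniform times measured from $t$, and of the values of $\gamma$ at those times. An infinite sequence of uniform times is dense and $\gamma$ is continuous, so this measure is determined. Let $f\uparrow1$, forget $t$, and divide by $Te^{-T}$. ∎

We need three examples. First, the cyclic moments of $\mu^*$ have densities
$$\prod_{i=1}^nG_{\lambda_i}(x_i,x_{i+1}),\qquad x_{n+1}=x_1.\tag{3.1}$$
Indeed, by Chapman–Kolmogorov the positions have density $\prod_i p_{t_{i+1}-t_i}(x_i,x_{i+1})$, and integrating over $t_1$ cancels the factor $1/T$ in $\mu^*$.

Second, by the Markov property, the measure
$$\mu^{x,y}:=\mathbb E_x\int_0^\zeta\delta_{X_{[0,t]}}\,d\ell^y_t=\int_0^\infty\mathbb P_x\big(X_{[0,\tau^y_l]}\in\cdot\,;\ \tau^y_l<\zeta\big)\,dl$$
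has kernels $(G(x,\cdot),G,G(\cdot,y))$.

Third, by (F2) and (F3), $\eta^{>a}$ has kernels $(h^a,g^a,h^a)$, where
$$h^a_\lambda(x)=1_{x>a}\frac{v_\lambda(x)}{v_\lambda(a)},\qquad g^a_\lambda(x,y)=v_\lambda(x)v_\lambda(y)\Big(\frac{u_\lambda}{v_\lambda}(x\wedge y)-\frac{u_\lambda}{v_\lambda}(a)\Big)^+.\tag{3.2}$$

Since $G_\lambda$ and $g^a_\lambda$ are symmetric, Lemma 3.1 shows that time reversal sends $\mu^{x,y}$ to $\mu^{y,x}$ and preserves $\eta^{>a}$.

## 3.2. Two decompositions of the measure on loops

**Lemma 3.2.** *For $\theta_0<\theta<\theta_1$, let $\nu^\theta$ be a measurable family of measures on rooted loops, with kernels $(h^\theta,g^\theta,h^\theta)$. Suppose $g^\theta$ is locally absolutely continuous in $\theta$, with*
$$-\partial_\theta\, g^\theta_\lambda(x,y)=h^\theta_\lambda(x)h^\theta_\lambda(y).\tag{3.3}$$
*Then the cyclic moments of $\int\pi_*\nu^\theta\,d\theta$ have densities*
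$$\prod_ig^{\theta_0+}_{\lambda_i}(x_i,x_{i+1})-\prod_ig^{\theta_1-}_{\lambda_i}(x_i,x_{i+1}).$$

*Proof.* The starting time of the loop lies in one of the $n$ arcs $(t_j,t_{j+1})$. So the cyclic moments of $\pi_*\nu^\theta$ have densities
$$\sum_jh^\theta_{\lambda_j}(x_j)h^\theta_{\lambda_j}(x_{j+1})\prod_{i\ne j}g^\theta_{\lambda_i}(x_i,x_{i+1})=-\partial_\theta\prod_ig^\theta_{\lambda_i}(x_i,x_{i+1}).$$
Integrate in $\theta$. ∎

**Proposition 3.3.** *Whether or not $X$ is transient,*
$$\mu^*=\int_I\pi_*\eta^{>a}\,s(da)=\int_I\pi_*\eta^{<a}\,s(da),\tag{3.4}$$
$$1_{\gamma\text{ visits }x}\ \mu^*=\pi_*\Big(\frac1{\ell^x}\,\mu^{x,x}\Big).\tag{3.5}$$

*Proof.* Since $d(u_\lambda/v_\lambda)=v_\lambda^{-2}ds$, the kernels (3.2) satisfy (3.3) with $\theta=S(a)$. As $a$ crosses $I$, $g^a_\lambda$ decreases from $G_\lambda$ to $0$. Lemmas 3.1 and 3.2, together with (3.1), give the first equality in (3.4). The second follows by reflection.

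For (3.5), take $\nu^\theta=e^{-\theta\ell^x}\mu^{x,x}$ with $\theta>0$. This is the measure $\mu^{x,x}$ for the killing measure $k+\theta\delta_x$. By the resolvent identity, its kernels are
$$h^\theta_\lambda(y)=\frac{G_\lambda(x,y)}{1+\theta G_\lambda(x,x)},\qquad g^\theta_\lambda(y,z)=G_\lambda(y,z)-\frac{\theta\, G_\lambda(y,x)G_\lambda(x,z)}{1+\theta G_\lambda(x,x)}.$$
They satisfy (3.3). Moreover, $g^\theta_\lambda$ decreases from $G_\lambda$ to the Green's function of $X$ killed at $x$. So $\int_0^\infty\pi_*\nu^\theta d\theta$ has the cyclic moments of $\mu^*$, minus those of its restriction to loops avoiding $x$. Finally, $\int_0^\infty e^{-\theta\ell^x}d\theta=1/\ell^x$. ∎

## 3.3. The loops erased from one path

The use of (F4) and of time reversal in the next proof follows [L, Section 5.3].

**Proposition 3.4.** *Let $X$ be transient and start from $x$. Given $X_{\zeta-}=y$, its erased loops form a Poisson ensemble whose intensity is $\mu^*$ restricted to the loops meeting $[x,y]$.*

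*Proof.* By (F3), the path up to its last visit to $x$ is independent of the remaining path. By (F4), the local times of its pieces are Poisson with intensity $\mathbb P_x(\tau^x_l<\zeta)\,dl/l$. Given these local times, the pieces are independent, with laws $\mathbb P_x(X_{[0,\tau^x_l]}\in\cdot\mid\tau^x_l<\zeta)$. By (3.5), the pieces are Poisson with intensity $1_{\gamma\text{ visits }x}\,\mu^*$.

For the remaining path, we may assume $y>x$ by symmetry. Fix $z>x$ in $I$. By (F3), given $T_z<\zeta$, the path up to its last visit to $z$ has law $\mu^{x,z}/G(x,z)$ and is independent of $X_{\zeta-}$. Its time reversal has law $\mu^{z,x}/G(z,x)$. Until it hits $x$, the reversed path is therefore distributed as $X$ under $\mathbb P_z(\,\cdot\mid T_x<\zeta)$.

If $y>z$, then $X$ stays above $z$ after its last visit there. The erased loops with minimum in $(x,z)$ are then the excursions of the reversed path above its running minimum, read backwards. By Lemma 2.2 and the reversibility of $\eta^{>a}$, they are Poisson with intensity $\int_x^z\eta^{>a}s(da)$.

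Let $z\uparrow y$ along the rationals. No erased loop has minimum $y$: otherwise $X$, restarted at some rational time, would be killed at its running minimum. By (3.4), $\int_x^y\pi_*\eta^{>a}s(da)$ is $\mu^*$ restricted to the loops that meet $[x,y]$ and avoid $x$. ∎

# Chapter 4. Wilson's algorithm as an exploration

In this chapter $X$ is transient. We attach to each point of $I$ a sign, which tells on which side its root lies.

## 4.1. A field of signs

A *configuration* is a right-continuous function $\sigma$ with values in $\{+,-\}$ and locally finitely many jumps. Call a jump from $+$ to $-$ a *root*, and a jump from $-$ to $+$ a *cut*.

For $c<d$ in $I$, define a measure $W_{c,d}$ on configurations on $[c,d]$ as follows. Each initial sign has weight 1, each root $y\in(c,d]$ has weight $k(dy)$, and each cut $z$ has weight $s(dz)$. The weights are multiplied. This measure is finite, since configurations with $j$ cuts have total weight at most
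$$2\,(1+k([c,d]))^{j+1}s([c,d])^j/j!.$$

Let $H_{ij}(c,d)=W_{c,d}(\sigma(c)=i,\ \sigma(d)=j)$. Decomposing at the last jump shows that each row $(f_+,f_-)$ of $H(c,\cdot)$ solves
$$df_+=f_-\,ds,\qquad df_-=f_+\,dk,$$
with $H(c,c)$ the identity. Solutions are unique by Gronwall's lemma. By (2.1), $(u,\hat u)$ and $(v,-\hat v)$ are solutions. Hence, with signs in the order $(+,-)$,
$$H(c,d)=\begin{pmatrix}\hat v(c)u(d)+\hat u(c)v(d)&\ \hat v(c)\hat u(d)-\hat u(c)\hat v(d)\\ v(c)u(d)-u(c)v(d)&\ v(c)\hat u(d)+u(c)\hat v(d)\end{pmatrix}.\tag{4.1}$$

Consider the row $A=(A_+,A_-)=(u,\hat u)$ and the column $B=(B_+,B_-)^{\mathsf T}=(\hat v,v)^{\mathsf T}$. They satisfy
$$A(c)H(c,d)=A(d),\qquad H(c,d)B(d)=B(c),\qquad A(c)B(c)=1.$$
So the measures
$$A_{\sigma(c)}(c)\ W_{c,d}(d\sigma)\ B_{\sigma(d)}(d)\tag{4.2}$$
are consistent probability measures. They define a law $\mathbf Q_I$ on configurations on $I$. The diffusion killed on leaving an open subinterval $J$ defines $\mathbf Q_J$ in the same way.

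**Lemma 4.1.** *Let $p\in I$. The restriction of $\mathbf Q_{(\inf I,p)}$ to $[c,p)$, and that of $\mathbf Q_{(p,\sup I)}$ to $(p,d]$, are respectively*
$$\frac{A_{\sigma(c)}(c)\,W_{c,p}(d\sigma)\,1_{\sigma(p)=+}}{u(p)},\qquad \frac{1_{\sigma(p)=-}\,W_{p,d}(d\sigma)\,B_{\sigma(d)}(d)}{v(p)}.\tag{4.3}$$

*Proof.* By (2.2), the Green's function of $(p,\sup I)$ is $H_{-+}(p,x)\,v(y)/v(p)$ for $x\le y$. So for this interval $A$ becomes the second row of $H(p,\cdot)$, and $B$ becomes $B/v(p)$. With these vectors, (4.2) is the marginal on $[c,d]$ of the second measure in (4.3). On $(\inf I,p)$, likewise, $A$ becomes $A/u(p)$ and $B$ becomes the first column of $H(\cdot,p)$. ∎

## 4.2. Revealing the branches

Let $R(x)\in\bar I$ be the point reached from $x$ by following the signs:
$$R(x)=\begin{cases}\sup\{y\ge x:\ \sigma\equiv+\text{ on }[x,y]\}&\text{if }\sigma(x)=+,\\ \inf\{y\le x:\ \sigma\equiv-\text{ on }[y,x]\}&\text{if }\sigma(x)=-.\end{cases}$$
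It is a root of $\sigma$ or an end of $I$.

**Proposition 4.2.** *Under $\mathbf Q_I$, $R(x)$ has the law of $X_{\zeta-}$ under $\mathbb P_x$. Given $R(x)$, the restrictions of $\sigma$ to the components $J$ of $I\setminus[x,R(x)]$ are independent, with laws $\mathbf Q_J$.*

*Proof.* For $y<x$, the event $R(x)\le y$ means $\sigma\equiv-$ on $[y,x]$. By (4.2), it has probability $\hat u(y)v(x)$. For $y\ge x$, the event $R(x)>y$ means $\sigma\equiv+$ on $[x,y]$, and has probability $u(x)\hat v(y)$. These agree with Lemma 2.1.

Let $y\in I$, $p=x\wedge y$ and $q=x\vee y$. Almost surely $x$ is not a cut. Then $R(x)=y$ means that $\sigma(p-)=+$, that $\sigma(q)=-$, and that $y$ is the only jump in $[p,q]$. On this event, for $c<p$ and $d>q$, (4.2) factorizes as
$$\Big[A_{\sigma(c)}(c)\,W_{c,p}\,1_{\text{ends with }+}\Big]\ k(dy)\ \Big[1_{\text{starts with }-}\,W_{q,d}\,B_{\sigma(d)}(d)\Big].$$
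Lemma 4.1 identifies the two brackets, up to normalization.

The event $R(x)=\inf I$ depends only on $\sigma$ up to $x$, and forces $\sigma(x)=-$. So the right side has the second law in (4.3), with $p=x$. The case $R(x)=\sup I$ is symmetric. ∎

**Proposition 4.3.** *For every dense sequence $(x_n)$, the pair $(\mathcal Y,\mathcal Z)$ has the law of $\big(R(I),\{\text{cuts of }\sigma\}\big)$ under $\mathbf Q_I$.*

*Proof.* Sample $\sigma$, and run the algorithm with the following rule in place of the diffusions: from $x_n$, follow the signs until reaching $R(x_n)$ or $K_{n-1}$, and call this point $e_n$.

Suppose that, given $e_1,\dots,e_{n-1}$, the restrictions of $\sigma$ to the components $J$ of $I\setminus K_{n-1}$ are independent with laws $\mathbf Q_J$. Apply Proposition 4.2 in the component containing $x_n$, if there is one. It shows that $e_n$ has the same conditional law as in Wilson's algorithm, and that the supposition holds at the next step. So the sequence $(e_n)$ has the same law under both rules.

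The map $R$ is constant on each $[x,R(x)]\cap I$. By induction, $K_n=\bigcup_{i\le n}[x_i,R(x_i)]$, and the roots found so far are $R(x_1),\dots,R(x_n)$. Almost surely no $x_n$ is a cut, and then no $K_n$ contains a cut. If $x$ is not a cut, then $x\in[x_n,R(x_n)]$ whenever $x_n$ is close enough to $x$, on its right if $\sigma(x)=-$ and on its left if $\sigma(x)=+$. Hence $\mathcal Z$ is the set of cuts and $\mathcal Y=R(I)$. ∎

## 4.3. Proof of Theorem 1.1

*Part (ii).* Everything except the claim about the ends is immediate from Proposition 4.3. Let $\varphi(x)=\mathbb P_x(X_{\zeta-}=\inf I)$. By Proposition 4.2,
$$\mathbb P(\inf I\in\mathcal Y)=\lim_{c\downarrow\inf I}\varphi(c).$$
For $c<x$ we have $\varphi(x)=\mathbb P_x(T_c<\zeta)\varphi(c)$, and $\mathbb P_x(T_c<\zeta)$ decreases to $\varphi(x)$. So the limit is 1 if $\varphi(x)>0$, and 0 otherwise. The other end is symmetric.

*Part (iii).* In (4.2), prescribe $n$ roots, or $n$ cuts, and integrate out all other jumps. At increasing arguments, the correlation functions relative to $k$ and $s$ are
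$$u(y_1)\prod_{i<n}H_{-+}(y_i,y_{i+1})\ v(y_n),\qquad \hat u(z_1)\prod_{i<n}H_{+-}(z_i,z_{i+1})\ \hat v(z_n).$$
By (4.1), these are the cases $(a,b)=(u,v)$ and $(a,b)=(\hat u,\hat v)$ of the classical identity [GK]
$$a_1\prod_{i<n}(b_ia_{i+1}-a_ib_{i+1})\ b_n=\det(a_{i\wedge j}\,b_{i\vee j})_{i,j\le n}.$$
To check this polynomial identity, write the entries as $b_ib_jr_{i\wedge j}$ with $r_i=a_i/b_i$. Subtracting consecutive rows gives $\det(r_{i\wedge j})=r_1\prod(r_{i+1}-r_i)$. The determinant vanishes when two arguments coincide, as required if $k$ has atoms.

*Part (iv).* Integrate (4.2) over the jumps to the left of $y_0$ and to the right of $y_n$. This leaves $u(y_0)v(y_n)$ times the weights of the jumps in the string.

Next, fix $x$, and let $C$ be the component of $I\setminus\mathcal Z$ containing it. Condition on $\mathcal Z$ and on all roots other than $R(x)$. Moving $R(x)$ within $C\cap(c,d]$ changes only its own weight $k(dy)$ in (4.2), on $[c,d]$ or on any larger interval. So its conditional law is proportional to $k$ on each $C\cap(c,d]$, and hence on $C$. This law does not involve the other roots, which gives independence. The same argument applies to the cuts given $\mathcal Y$, with $s$ in place of $k$.

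*Part (i).* Later steps depend on the $n$-th path only through $e_n$. So, given the whole sequence $(e_n)$, the paths are independent. Each is the diffusion in its component of $I\setminus K_{n-1}$, conditioned on its terminal point.

By Proposition 3.4 and (F1), the loops erased at step $n$ are Poisson, with intensity $\mu^*$ restricted to the loops that meet $K_n$ and avoid $K_{n-1}$. These sets of loops are disjoint. They cover all non-constant loops, because $(x_n)$ is dense. Thus, given $(e_n)$, the erased loops are Poisson with intensity $\mu^*$. This conditional law does not depend on $(e_n)$, which proves independence. ∎

**Remark 4.4.** For Brownian motion on $\mathbb R$ with $\kappa\ne0$, we also recover the finiteness criterion of [L, Section 6.3]. As in [L, Section 2.1], the identity
$$v(x)-v(\infty)=2\int_x^\infty(y-x)v(y)\,\kappa(dy)$$
shows that $v(\infty)>0$ if and only if $\int_0^\infty y\,\kappa(dy)<\infty$. In that case $(u/v)'=2/v^2$ is bounded, so the mean number $\int_0^\infty uv\,d\kappa$ of positive roots is finite. Otherwise, $\mathbb P(\sigma\equiv-\text{ on }[x,\infty))=\hat u(x)v(\infty)=0$ for all $x$. Since $+\infty\notin\mathcal Y$, there are then almost surely infinitely many positive roots.

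# Chapter 5. Occupation fields, gluing and monotone couplings

For $\alpha>0$, let $\mathcal L_\alpha$ be a Poisson ensemble of intensity $\alpha\mu^*$.

## 5.1. Occupation field

**Proposition 5.1.** *Let $X$ be transient. The field $\widehat{\mathcal L}^x=\sum_{\gamma\in\mathcal L_\alpha}\ell^x(\gamma)$ is almost surely continuous. It has the law of $\frac12v(x)^2Q_{u(x)/v(x)}$, where $Q$ is a squared Bessel process of dimension $2\alpha$ started from 0. In particular, it is a branching process with immigration, solving*
$$dZ_x=\sqrt{2w(x)Z_x}\,d\mathbb B_x+2(\log v)'(x)Z_x\,dx+\alpha w(x)\,dx.$$

*Proof.* Fix points $x_i$ and numbers $c_i\ge0$. Let $\Gamma=(G(x_i,x_j))$ and $C=\operatorname{diag}(c_i)$. By (3.5), $\mu^*(\ell^{x_i}e^{-\sum c_j\ell^{x_j}})$ is the Green's function at $(x_i,x_i)$ for the killing measure $k+\sum c_j\delta_{x_j}$. By the resolvent identity, it equals
$$[(1+\Gamma C)^{-1}\Gamma]_{ii}=\partial_{c_i}\log\det(1+\Gamma C).$$
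Integrating and applying Campbell's formula gives Le Jan's identity [LJ]:
$$\mathbb E\,e^{-\sum c_i\widehat{\mathcal L}^{x_i}}=\det(1+\Gamma C)^{-\alpha}.$$
For $\alpha=\frac12$, the field $v^2Q_{u/v}$ is the square of a centred Gaussian process with covariance $G$, so half of it has this Laplace transform. Additivity of squared Bessel processes in the dimension [RY, Chapter XI] extends this to all $\alpha$. The equation follows from Itô's formula.

It remains to prove that the sum itself is continuous. Split $\mu^*$ into countably many finite pieces, whose occupation fields $F_j$ are independent and continuous. Let $F$ be a continuous modification of $\sum F_j$. The continuous functions $F-F_1-\dots-F_n$ are non-negative, and are determined by $(F_j)_{j>n}$. They decrease to an upper semicontinuous function $\rho$.

By Kolmogorov's zero–one law, the supremum of $\rho$ on each compact rational interval is almost surely constant. These suprema determine $\rho$, so $\rho$ is deterministic. For each $x$, $\rho(x)=0$ almost surely. Hence $\rho\equiv0$. ∎

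## 5.2. Loops glued together

Take $v=1$ if $X$ is recurrent. The generator $v^{-1}Lv$ has the same bridges as $L$, and the same $p_t(x,x)m(dx)$. It therefore has the same measure on loops. It has no killing measure, and its scale function tends to $+\infty$ at $\sup I$. We may thus assume $k=0$ and $S(\sup I)=+\infty$. Given (3.4), the next argument is that of [L, Section 5.2].

**Proposition 5.2.** *Root the loops of $\mathcal L_\alpha$ with minimum below $x_0$ at their minima, and glue them in decreasing order of minima. The result has the law of the image, under the scale and time change of (F1), of*
$$\tfrac12S(x_0)+|\beta_t|-\ell^0_t(\beta)/\alpha,$$
*stopped at $\frac12S(\inf I)$. Here $\beta$ is a standard Brownian motion. For $\alpha=1$, the result is the diffusion itself.*

*Proof.* Under our assumptions, $X$ survives every excursion above a level. So $\eta^{>a}$ is exactly the image of Itô's measure $\mathbf n^+$ of positive excursions, placed at level $b=S(a)/2$. By (3.4), the loops are the images of a Poisson process of intensity $2\alpha\,db\otimes\mathbf n^+$.

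The excursions of $|\beta|$, indexed by $l=\ell^0(\beta)$, are Poisson with intensity $2\,dl\otimes\mathbf n^+$. Put $b=\frac12S(x_0)-l/\alpha$. The last claim is Lévy's theorem. ∎

## 5.3. Monotone couplings

Let $X$ be transient. The following move, which places a root at a given point $x$, is Lupu's [L, Section 7.2].

If $\sigma(x)=-$, choose an independent $z\in[\inf I,x)$ with $\mathbb P(z\le t)=u(t)/u(x)$. Set $\sigma$ to $+$ between $R(x)\vee z$ and $x$. If $\sigma(x)=+$, do the mirror image, with $v$ in place of $u$. Almost surely, the move removes no cut and creates no root except $x$.

**Lemma 5.3.** *If $\sigma$ has law $\mathbf Q_I$, then after the move its restrictions to the two components $J$ of $I\setminus\{x\}$ are independent, with laws $\mathbf Q_J$.*

*Proof.* By symmetry, condition on $\sigma(x)=-$. The two sides are then independent. The right side has the desired law and is not changed. On $[c,x]$, the law before the move is $A_{\sigma(c)}(c)W_{c,x}1_{\sigma(x)=-}/\hat u(x)$.

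Consider an outcome whose last jump in $(c,x)$ is a cut at $t$. Either this cut is the new point $z$, or it was already present and followed by a root $y\in(t,x]$ with $z\le y$. Apart from $A_{\sigma(c)}(c)$ and the weights of the jumps before $t$, this outcome has weight
$$\frac{s(dt)}{\hat u(x)}\left(\frac{\hat u(t)}{u(x)}+\int_{(t,x]}\frac{u(y)}{u(x)}\,k(dy)\right)=\frac{s(dt)}{u(x)},$$
by (2.1). This agrees with (4.3). The one remaining outcome, $\sigma\equiv+$ on $[c,x)$, receives the remaining mass. ∎

In [L], the killing measure is raised in infinitesimal steps. Here we raise it at once.

**Proposition 5.4.** *Let $\tilde k\ge k$ be a Radon measure, with roots and cuts $(\tilde{\mathcal Y},\tilde{\mathcal Z})$. There is a coupling in which*
$$\mathcal Z\subseteq\tilde{\mathcal Z},\qquad \tilde{\mathcal Y}\cap I\subseteq\mathcal Y\cup\operatorname{Supp}(\tilde k-k).$$
*If $\tilde k$ is a multiple of $k$ and $X_{\zeta-}\in I$ almost surely, there is one in which $\mathcal Z\subseteq\tilde{\mathcal Z}$ and $\mathcal Y\subseteq\tilde{\mathcal Y}$.*

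*Proof.* Sample $\tilde\sigma$ for $\tilde k$. Mark each root $y\in I$ independently, with probability $\frac{d(\tilde k-k)}{d\tilde k}(y)$. Let $N$ be the set of marked roots. Unmarked roots now have weight $k(dy)$.

We claim that, given $N$, the restrictions of $\tilde\sigma$ to the components $J$ of $I\setminus N$ are independent, with the laws $\mathbf Q_J$ defined by $k$. Independence follows from the product form (4.2), and so does the law between two marked roots, by Lemma 4.1.

For a component reaching $\sup I$, the absence of further marks replaces $B(d)$ by the decreasing limit
$$B'(d)=\lim_{d'\uparrow\sup I}H(d,d')\tilde B(d')\le\tilde B(d).$$
It satisfies $B'(c)=H(c,d)B'(d)$, so by (4.1) it is a linear combination of $B$ and $(-\hat u,u)^{\mathsf T}$. Extra killing lowers hitting probabilities, so $\tilde v/v$ is non-increasing. Since $0\le B'_-\le\tilde v$ and $u/v\to\infty$, $B'$ is a multiple of $B$. The other end is symmetric, and the claim follows.

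Now take $\sigma$ with law $\mathbf Q_I$, independent of $N$. Apply the move at the points of $N$ one after another, each time within the component of $I$ minus the points already treated. A component of $I\setminus N$ is never changed once its ends in $I$ have been treated. By Lemma 5.3 and the claim, the final configuration has the law of $\tilde\sigma$. No cut was removed, and all new roots in $I$ lie in $N$.

For proportional measures, keep $\mathcal Z\subseteq\tilde{\mathcal Z}$ and resample the roots, as in [L]. Choose one root in each component of $I\setminus\mathcal Z$, with law proportional to $k$. Add one in the same way in each component of $I\setminus\tilde{\mathcal Z}$ that is still empty. By Theorem 1.1(iv), both pairs have the correct law. ∎
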